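# Entrywise positivity preservers on a disc in fixed dimension: a classification and the optimal test rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belton, Guillot, Khare and Putinar determined which polynomials $c_0+\dots+c_{N-1}z^{N-1}+c'z^M$ preserve positivity entrywise on $N\times N$ matrices with entries in a disc, and showed that rank-one test matrices suffice. We extend their classification to all real power series with at most $N$ positive coefficients. For an arbitrary function and $N\ge3$, we prove that test matrices of rank at most $\lceil N/2\rceil$ suffice. This rank is optimal for every $N\geq 3$, even for polynomials. In particular, the recent rank-one characterization of Bouthat and Guillot for matrices with positive entries fails on the disc.

## 1. Introduction

Let $\mathbb D_\rho=\{z\in\mathbb C:|z|\le\rho\}$, where $0<\rho<\infty$. Let $\mathcal P_N^d(K)$ be the set of positive semidefinite $N\times N$ matrices with entries in $K$ and rank at most $d$, and put $\mathcal P_N=\mathcal P_N^N$. A function $f$ *preserves* a set of matrices if $f[A]=(f(a_{ij}))\succeq0$ for every $A$ in the set. For $M\ge N$, define $\sigma_M\in\mathbb R^N$ by
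$$\sigma_{M,j}=\binom Mj\binom{M-j-1}{N-j-1},\qquad 0\le j<N.$$

### Known results

Belton, Guillot, Khare and Putinar [1, Theorem 1.1] proved that, for $\gamma>0$, the polynomial $\sum_{j<N}c_jz^j-\gamma z^M$ preserves $\mathcal P_N(\mathbb D_\rho)$ if and only if all $c_j>0$ and
$$\gamma\sum_{j<N}\sigma_{M,j}^2\,\rho^{M-j}/c_j\le1.\tag{1}$$
They also showed that it suffices to test rank-one matrices. Their theorem thus has two parts: an explicit criterion and a reduction to low rank.

For matrices with *positive* entries, both parts have since been completed. Khare and Tao [8] found the sharp threshold for arbitrary exponents. Bouthat and Guillot [3, Theorem 1.1] proved that $f\in C^{2N-2}$ preserves $\mathcal P_N((0,\rho))$ if and only if $f,f',\dots,f^{(N-1)}\ge0$ and $f$ preserves $\mathcal P_N^1((0,\rho))$. The rank-one condition is equivalent to
$$\mathcal H_N(f;x):=\big[(x\,d/dx)^{i+j}f(x)\big]_{i,j=0}^{N-1}\succeq0\qquad(0<x<\rho).$$
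They also removed the smoothness assumption and found optimal domination constants on $(0,\rho)$.

On the disc, the strongest classification known to me is still that of [1], up to a factor $z^b$; see [2, §1.1]. Khare and Tao [8, Proposition 7.1] showed that if the exponents of the $N$ positive terms are not consecutive, then *some* higher monomial cannot be subtracted. They note that discs and two-sided intervals require new techniques.

### New results

The first theorem extends the explicit criterion.

**Theorem A.** *Let $N\ge2$. Let $f(z)=\sum a_nz^n$ have real coefficients with $\sum|a_n|\rho^n<\infty$. Suppose at most $N$ coefficients are positive and at least one is negative. The following are equivalent.*

1. *$f$ preserves $\mathcal P_N(\mathbb D_\rho)$.*
2. *$f$ preserves $\mathcal P_N^1(\mathbb D_\rho)$.*
3. *There are integers $b\ge0$ and $e\ge1$ such that $f(z)=z^bF(z^e)$, where*
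$$F(z)=\sum_{j<N}c_jz^j-\sum_{M\ge N}\gamma_Mz^M,\qquad c_j>0,\quad\gamma_M\ge0,$$
*and, with $R=\rho^e$,*
$$\sum_{M\ge N}\gamma_MR^M\sigma_M\sigma_M^T\preceq\operatorname{diag}(c_0,c_1R,\dots,c_{N-1}R^{N-1}).\tag{2}$$

For $b=0$, $e=1$ and one negative term, (2) is (1). Theorem A classifies all real polynomial preservers with at most $N+1$ terms, whatever their exponents. For example, $c_0+c_1z+c_3z^3-\gamma z^M$ with $\gamma>0$ fails to preserve $\mathcal P_3(\mathbb D_\rho)$ for *every* $M>3$.

The theorem also makes the sufficient conditions of [1, Theorem 1.3 and Corollary 1.5] exact when the subtracted series has nonnegative coefficients. Those conditions bound the trace of an $N\times N$ matrix, while (2) bounds its largest eigenvalue.

The main theorem gives the optimal form of the rank reduction, with no assumption on the function.

**Theorem B.** *Let $N\ge3$ and $r=\lceil N/2\rceil$.*

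*(a) Every function $f:\mathbb D_\rho\to\mathbb C$ that preserves $\mathcal P_N^r(\mathbb D_\rho)$ preserves $\mathcal P_N(\mathbb D_\rho)$. The same holds with $[-\rho,\rho]$ in place of $\mathbb D_\rho$.*

*(b) For each $1\le d<r$, some real polynomial preserves $\mathcal P_N^d(\mathbb D_\rho)$ but not $\mathcal P_N^{d+1}(\mathbb D_\rho)$.*

So rank-one tests are already insufficient for complex $3\times3$ matrices. Real $3\times3$ matrices with entries of both signs, a case left open in [6, §2], behave differently.

**Theorem C.** *A function $f:(-\rho,\rho)\to\mathbb R$ preserves $\mathcal P_3((-\rho,\rho))$ if and only if it preserves $\mathcal P_3^1((-\rho,\rho))$ and is convex and nondecreasing on $[0,\rho)$.*

I do not obtain a closed-form criterion for arbitrary functions on the disc, nor the optimal rank on real intervals for general $N$.

**Notation.** Products and functions of vectors are taken entrywise, and $\mathbf 1$ is the all-ones vector. Put $\langle H;v\rangle=\sum_{i,j}H_{ij}v_i\bar v_j$. A *configuration* is a pair $(A,v)$ with $A\in\mathcal P_N(\mathbb D_\rho)$ and $v\in\mathbb C^N$. We write
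$$m_n=\langle A^{\circ n};v\rangle\ge0,\qquad \Phi_f=\Phi_f(A,v)=\langle f[A];v\rangle .$$

## 2. A moment inequality

Write $a_{ij}=\langle x_i,x_j\rangle$ with $x_i\in\mathbb C^N$, the inner product being linear in its first argument. Regard the $x_i$ as elements of the symmetric algebra of $\mathbb C^N$, which is a polynomial ring. Give its degree-$n$ part the norm of symmetric tensors in $(\mathbb C^N)^{\otimes n}$. Multiplication is a tensor product followed by an orthogonal projection, so $\|pq\|\le\|p\|\|q\|$ for homogeneous $p,q$. Put
$$T_n=\sum_iv_ix_i^n,\qquad\text{so that}\qquad\|T_n\|^2=m_n.$$

We use the polynomial identity of [1, Lemma 3.5 and Remark 3.3]:
$$x_i^M=\sum_{j<N}(-1)^{N-1-j}s_{M,j}(x_1,\dots,x_N)\,x_i^j\qquad(M\ge N).\tag{3}$$
Here $s_{M,j}$ is a hook Schur polynomial. It is homogeneous of degree $M-j$, has nonnegative coefficients, and satisfies $s_{M,j}(1,\dots,1)=\sigma_{M,j}$.

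**Lemma 1.** *If $A\in\mathcal P_N(\mathbb D_R)$ and $M\ge N$, then*
$$\sqrt{m_M}\le\sum_{j<N}\sigma_{M,j}R^{(M-j)/2}\sqrt{m_j}.$$

*Proof.* By (3), $T_M=\sum_j\pm s_{M,j}(x_1,\dots,x_N)T_j$. Take norms and use $\|x_i\|\le\sqrt R$. ∎

## 3. Proof of Theorem A

Clearly statement 1 implies statement 2.

**3 implies 1.** For $A\in\mathcal P_N(\mathbb D_R)$ and $v\in\mathbb C^N$, put $t_j=R^{-j/2}\sqrt{m_j}$. Lemma 1 and (2) give
$$\Phi_F\ge\sum_jc_jR^jt_j^2-\sum_M\gamma_MR^M(\sigma_M^Tt)^2\ge0.$$
So $F$ preserves $\mathcal P_N(\mathbb D_R)$. For $A\in\mathcal P_N(\mathbb D_\rho)$, the Schur product theorem gives $f[A]=A^{\circ b}\circ F[A^{\circ e}]\succeq0$.

**2 implies 3.** The first $N$ nonzero coefficients of a power series preserving $\mathcal P_N^1((0,\rho))$ are positive [1, Lemma 2.4]. Hence $f$ has exactly $N$ positive coefficients, at exponents $b+n_j$ with $0=n_0<\dots<n_{N-1}=:L$. Every negative coefficient has an exponent $b+M$ with $M>L$. Fix such an $M$.

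For nonzero $u_1,\dots,u_N\in\mathbb C$ and any $v\in\mathbb C^N$,
$$\sum_iv_iu_i^{n_j}=0\ \text{ for all }j\quad\Longrightarrow\quad\sum_iv_iu_i^M=0.\tag{4}$$
Indeed, scale $u$ to be small and test $f[uu^*]$ on $vu^{-b}$. All the positive terms vanish, so all the negative terms must vanish too.

Let $S=\{n_0,\dots,n_{N-2}\}$. Choose $p(z)=z^L-\sum_{n\in S}t_nz^n$, with all $t_n>0$, so close to $z^L-1$ that its roots are simple and nonzero. As $u$ ranges over these roots, the vectors $(u^{n_j})_{j<N}$ lie in a hyperplane of $\mathbb C^N$. All linear relations among them are therefore generated by relations with at most $N$ terms. By (4), the numbers $u^M$ satisfy all these relations. Thus $z^M$ agrees on the roots of $p$ with a linear combination of the $z^{n_j}$. Eliminating $z^L$, we see that the remainder of $z^M$ modulo $p$ is supported in $S$.

For $m\ge L$, let $S_m\subset\mathbb Z/L\mathbb Z$ be the support of the remainder of $z^m$. These remainders have nonnegative coefficients, so no cancellation occurs. Since $0\in S$, we get $S_L=S$ and
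$$S_{m+1}=\begin{cases}S_m+1&\text{if }0\notin S_m+1,\\ (S_m+1)\cup S&\text{if }0\in S_m+1.\end{cases}$$
Thus $|S_m|$ is nondecreasing. As $S_M\subset S$, it follows that $S_m=S+m$ for $L\le m\le M$, and that $S+M=S$.

Put $e=L-n_{N-2}$. The first $m>L$ with $0\in S+m$ is $L+e$, so $L+e\le M$. At that step the recursion gives $S\subset S+e$. Hence $S$ is invariant under translation by $e$. But $S$ contains $0$ and has no element strictly between $L-e$ and $L$. Therefore $e\mid L$, and $S$ consists exactly of the multiples of $e$. So $n_j=je$ for all $j$, and $S+M=S$ gives $e\mid M$. This proves that $f(z)=z^bF(z^e)$.

Finally, $F$ preserves $\mathcal P_N^1((0,R))$. Given $t\in\mathbb R^N$ and distinct $u_i\in(0,\sqrt R)$, choose $v$ with $\sum_iv_iu_i^j=(-1)^{N-1-j}R^{j/2}t_j$ for $j<N$. By (3), the inequality $\Phi_F(uu^T,v)\ge0$ reads
$$\sum_M\gamma_M\Big(\sum_js_{M,j}(u)R^{j/2}t_j\Big)^2\le\sum_jc_jR^jt_j^2.$$
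Let all $u_i\to\sqrt R$. Fatou's lemma gives (2). ∎

## 4. Proof of Theorem B(a)

Put $k=N-r\le r$. Padding with zeros shows that $f$ also preserves smaller matrices of rank at most $r$. Note that $r\ge2$.

**Step 1: $f$ is convex and nondecreasing on $[0,\rho]$.** The matrices $\begin{pmatrix}x&y\\y&x\end{pmatrix}$ with $0\le y\le x$ show that $f$ is nonnegative and nondecreasing. A preserver of $\mathcal P_3^2((0,\rho))$ is convex on $(0,\rho)$, by the Horn–Loewner theorem [7] in the form of [5]; see [1, Theorem 2.2].

It remains to show that $f(0)=f(0+)$, which we do as in [6, Proposition 2.5]. Apply $f$ to the rank-two matrix
$$t\begin{pmatrix}2&1&1\\1&1&0\\1&0&1\end{pmatrix}$$
and let $t\downarrow0$. The quadratic form of the limit vanishes at $(1,-1,0)$, so this vector lies in its kernel. The third row gives $f(0+)=f(0)$.

**Step 2: if $B\succeq0$ and $B'=B+yy^*\in\mathcal P_k(\mathbb D_\rho)$, then $f[B']\succeq f[B]$.** If $B$ is singular, we use Hiai's block matrix [6, Proposition 3.1]
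$$\begin{pmatrix}B'&B\\B&B\end{pmatrix}\succeq0.$$
It has size $2k\le N$ and rank at most $k\le r$. Apply $f$ and test on vectors $(v,-v)$ to obtain the claim.

In general, decrease $b_{11}$ until $B$ becomes a singular matrix $\tilde B\succeq0$. The matrices $f[B+yy^*]-f[B]$ and $f[\tilde B+yy^*]-f[\tilde B]$ differ only in the $(1,1)$ entry. By convexity, that entry is at least as large in the first matrix.

**Step 3: reducing the rank.** Let $A\in\mathcal P_N(\mathbb D_\rho)$ have rank greater than $r$. Its range contains a vector $y\ne0$ whose last $r$ coordinates vanish. Scale $y$ so that $A-yy^*$ is positive semidefinite and has smaller rank. This changes only the leading $k\times k$ block, so Step 2 gives $f[A]\succeq f[A-yy^*]$. Induction on the rank finishes the proof.

For real matrices, take $y$ real. ∎

## 5. Proof of Theorem B(b)

By scaling, take $\rho=1$. Keep $k=N-r$, so that
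$$r-1\le k,\qquad 2r-2<N\le2k+1.$$

We construct a preserver $f_0$ for which $\Phi_{f_0}$ has essentially one zero, at a rank-one matrix. At that zero, $\Phi_{f_0}$ is flat to first order along a cone of directions leading to matrices of rank up to $r$, and is strictly convex to second order. A small linear perturbation then moves the minimum in any direction of this cone that we choose.

### 5.1. The base configuration

Choose $\tau\in(0,1)$ and distinct solutions $\tau_1,\dots,\tau_{r-1}$ of $t^k=\tau^k$. Choose roots of unity $\omega_1,\dots,\omega_N$ such that
$$\prod_i\omega_i^{n_i}\ne1\quad\text{for all integers }n_i\text{ with }0<\sum|n_i|\le6.\tag{5}$$
Such tuples are dense in the torus. Fix $Q$ such that every $\omega_i$ lies in the group $\mu_Q$ of $Q$th roots of unity; then $Q\ge N$. The numbers $\zeta_{ij}=\omega_i\bar\omega_j$, for $i\ne j$, are distinct and different from $1$. Put
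$$\phi(t)=\prod_a(t-\tau_a),\quad\Omega(t)=\prod_i(t-\omega_i),\quad v_i^0=\frac{N\phi(\omega_i)}{\Omega'(\omega_i)},\quad A^0=\omega\omega^*.$$
For $i\neq j$ put
$$\lambda_{ij}=\frac{|v_i^0|^2+|v_j^0|^2}{N-2}-\frac{\sum_l|v_l^0|^2}{(N-1)(N-2)},\qquad\text{so that}\qquad\sum_{j\ne i}\lambda_{ij}=|v_i^0|^2.$$

Let $\theta<N-1$ be the spectral radius of the complete graph on $N$ vertices with one edge removed. If $\tau$ is small and $\omega$ is close to the list of all $N$th roots of unity, then each $|v_i^0|$ is close to $1$. Each $\lambda_{ij}$ is then close to $1/(N-1)$. We make our choices so that $0<\lambda_{ij}<1/\theta$.

Define $G$ on $\mu_Q$ by $G(1)=1$, $G(\zeta_{ij})=-\lambda_{ij}/(v_i^0\overline{v_j^0})$, and $G=0$ elsewhere. Then
$$L(v):=\sum_{i,j}v_i\bar v_jG(\omega_i\bar\omega_j)=\sum_{i<j}\lambda_{ij}\Big|\frac{v_i}{v_i^0}-\frac{v_j}{v_j^0}\Big|^2.\tag{6}$$

**Lemma 2.** *Let $E\subset\mu_Q$ with $|E|\le N$, and let $0\ne\beta\in\mathbb C^E$. Then*
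$$\sum_{\zeta,\zeta'\in E}\beta_\zeta\overline{\beta_{\zeta'}}\,G(\zeta\overline{\zeta'})\ge0.$$
*If equality holds, then either $E$ can be listed as a rotation of $\omega$ with $\beta$ proportional to $v^0$, or as a rotation of $\bar\omega$ with $\beta$ proportional to $\overline{v^0}$.*

*Proof.* Extending $\beta$ by zeros, assume $|E|=N$. If some $G(\zeta\overline{\zeta'})$ vanishes, the off-diagonal part of the matrix has spectral radius less than $1$, provided the moduli $|G(\zeta_{ij})|=\lambda_{ij}/|v^0_iv^0_j|$ are less than $1/\theta$. These moduli are also close to $1/(N-1)$, and we include this requirement in the choice of $\tau$ and $\omega$. The form is then positive definite.

Otherwise, rotate $E$ so that $1\in E$. All its other elements, and all quotients of two of them, have the form $\zeta_{ij}$. By (5), any two of these $N-1$ elements share their first index or their second index. Hence they all share the first index, or they all share the second. So $E$ is a rotation of $\bar\omega$ or of $\omega$, and (6) applies. ∎

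### 5.2. The flat directions

For $0\le\kappa<k$ put $\Lambda_\kappa(y)=\sum_iv_i^0\omega_i^\kappa y_i$. Let $V\subset\mathbb C^N$ be the common kernel of these functionals. It has dimension $r$. Since $\sum_i\omega_i^n/\Omega'(\omega_i)=0$ for $0\le n\le N-2$,
$$V=\{p(\omega)/\phi(\omega):\deg p\le r-1\}.$$
In particular $\mathbf 1\in V$, and the vectors
$$y_a=\Big(\frac1{\omega_i-\tau_a}-\frac1{\omega_N-\tau_a}\Big)_{i=1}^N,\qquad1\le a\le r-1,$$
form a basis of $\{y\in V:y_N=0\}$. For a Hermitian matrix $P$ of size $r-1$, put $Y(P)=\sum_{a,b}P_{ab}y_ay_b^*$. It has the same rank as $P$.

**Lemma 3.**

*(i) Every real vector in $V$ is constant.*

*(ii) There are numbers $\chi_a\ne0$ such that, for every Hermitian $P$,*
$$\sum_{\kappa<k}\tau^{-2\kappa}\langle Y(P)^{\circ2};v^0\omega^\kappa\rangle=k\sum_a|\chi_a|^2P_{aa}^2.$$

*(iii) There is a Hermitian matrix $W$ such that $\sum_{i,j}W_{ij}X_{ij}^2>0$ for every nonzero Hermitian $X$ with range in $V$.*

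*Proof.* (i) Suppose $y(t)=c+\sum_ac_a/(t-\tau_a)$ is real at every $\omega_i$. The rational function $y(t)-\overline{y(1/\bar t)}$ has a numerator of degree at most $2r-2<N$ and vanishes at all the $\omega_i$. So it vanishes identically. Its residue at $\tau_a$ is $c_a$, so every $c_a=0$.

(ii) If $a\ne a'$, then $y_ay_{a'}\in V$ by partial fractions. Also $y_a^2-(\omega-\tau_a)^{-2}\in V$. The residue theorem applied to $Nt^\kappa\phi(t)/((t-\tau_a)^2\Omega(t))$ therefore gives
$$\Lambda_\kappa(y_a^2)=\chi_a\tau_a^\kappa,\qquad\chi_a=-N\phi'(\tau_a)/\Omega(\tau_a)\ne0.$$
Consequently
$$\langle Y(P)^{\circ2};v^0\omega^\kappa\rangle=\sum_{a,b}P_{ab}^2\,\chi_a\bar\chi_b(\tau_a\bar\tau_b)^\kappa.$$
Now use that $\sum_{\kappa<k}(\tau_a\bar\tau_b/\tau^2)^\kappa$ equals $k$ if $a=b$ and $0$ otherwise.

(iii) Write $X_{ij}=S(\omega_i,\bar\omega_j)/(\phi(\omega_i)\overline{\phi(\omega_j)})$, where $S\ne0$ is a polynomial of degree at most $r-1$ in each variable with Hermitian coefficient matrix. Then $S(z,\bar z)$ is real and not identically zero. Let $\ell_i$ be the Lagrange polynomials for the nodes $\omega_i$. Since $2r-2<N$,
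$$S(z,\bar z)^2=\sum_{i,j}S(\omega_i,\bar\omega_j)^2\,\ell_i(z)\overline{\ell_j(z)}.$$
Integrate over $\mathbb D_1$ with respect to area, and take $W_{ij}=\phi(\omega_i)^2\,\overline{\phi(\omega_j)}^{\,2}\int_{\mathbb D_1}\ell_i\bar\ell_j$. ∎

### 5.3. Two polynomials that isolate the base configuration

Define
$$h(z)=\sum_nh_nz^n=\sum_{\kappa<k}\frac{\tau^{-2\kappa}}{\sum_{\alpha=0}^{N-1}\binom{\kappa+Q\alpha}2}\sum_{\alpha=0}^{N-1}z^{\kappa+Q\alpha},\qquad D(z)=\sum_{n<Q}z^n.$$
By Hermite interpolation, choose a polynomial $g_0$ with $g_0=G$ on $\mu_Q$, with $g_0'(1)=0$, and with
$$g_0'(\zeta_{ij})=0,\qquad\tfrac12v_i^0\overline{v_j^0}\,\zeta_{ij}^2\,g_0''(\zeta_{ij})=W_{ij}\qquad(i\ne j).$$
These data are symmetric under conjugation, so $g_0$ can be taken real. For $K>0$ put
$$g=g_0+K\,D(z)^2(1-z^Q).$$
The added term vanishes to third order at every $\zeta_{ij}$. Also $g(1)=1$ and $g'(1)<0$.

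By Lemma 1, every polynomial $u$ has a constant $C_u$ such that
$$|\Phi_u|\le C_u\Phi_D\quad\text{on all configurations}.\tag{7}$$
Call two configurations *equivalent* if they differ by a simultaneous permutation of indices, complex conjugation, and multiplication of $v$ by a nonzero scalar. These operations preserve the rank and multiply all $m_n$ by one positive number.

**Lemma 4.** *Let $K$ be sufficiently large. Suppose a sequence of configurations satisfies $\Phi_D=1$, $\Phi_h\to0$ and $\limsup\Phi_g\le0$. Then, up to equivalence, a subsequence converges to $(A^0,v^0)$.*

*Proof.* Use the notation of Section 2. Pass to a subsequence along which all $x_i$ and all $T_n$ converge, and let $x_i,T_n,m_n$ now denote the limits. Let $\mathsf S$ be the shift on sequences. The following facts pass to the limit:

- The operator $\prod_i(\mathsf S-x_i)$ annihilates $(T_n)$.
- The operator $\prod_i(\mathsf S-x_i^Q)$ annihilates $(T_{\kappa+Q\alpha})_{\alpha\ge0}$.
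- $\sum_{n<Q}m_n=1$.

Since $\Phi_h\to0$, we have $T_{\kappa+Q\alpha}=0$ for $\kappa<k$ and $\alpha<N$. By the second fact, this holds for all $\alpha\ge0$.

*The form of the limit.* Solve the first recurrence over the fraction field of the symmetric algebra:
$$T_n=Z_n+\sum_x\Pi_x(n)x^n.$$
Here $x$ runs over the distinct nonzero values among the $x_i$, and $\Pi_x$ is a polynomial of degree less than the multiplicity of $x$. The term $Z_n$ vanishes once $n$ is at least the multiplicity of $0$.

If all $\Pi_x$ vanish, then $m_n=0$ for $n\ge N$, and we put $t=0$.

Otherwise, group the $x$ into classes by the value of $x^Q$. Consider a class in which some $\Pi_x\ne0$. Let $\nu$ be the largest degree occurring in the class, and let $\beta_x$ be the coefficient of $n^\nu$ in $\Pi_x$. Exponential polynomials in $\alpha$ with distinct bases are linearly independent. Hence $\sum_x\beta_xx^\kappa=0$ for $\kappa<k$, where the sum is over the class.

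By the Vandermonde determinant, at least $k+1$ of these $\beta_x$ are nonzero. The class therefore accounts for at least $(k+1)(\nu+1)$ of the $x_i$. As $N\le2k+1$, there is only one such class, $\nu=0$, and $0$ has multiplicity at most $k$. Both $T_n$ and the contribution of the class vanish for $n<k$, so $Z_n=0$ for all $n$. Thus, for some $x\ne0$ and some $E\subset\mu_Q$,
$$T_n=x^n\sum_{\zeta\in E}\beta_\zeta\zeta^n,\qquad\sum_{\zeta\in E}\beta_\zeta\zeta^\kappa=0\quad(\kappa<k),$$
where each $\zeta x$ with $\zeta\in E$ is one of the $x_i$.

*The $\beta_\zeta$ are complex numbers.* Suppose $\zeta x=x_i$ has multiplicity one. Apply $\prod_{j\ne i}(\mathsf S-x_j)$ to $(T_n)$ and evaluate at $n=0$. Before the limit this gives $v_i\prod_{j\ne i}(x_i-x_j)$. In the limit it gives $\beta_\zeta\prod_{j\ne i}(x_i-x_j)$, and the product is nonzero. Hence
$$\beta_\zeta=\lim v_i\in\mathbb C.\tag{8}$$
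At most $k$ values have multiplicity greater than one. The $k$ relations above express their coefficients as complex linear combinations of the others. Therefore
$$m_n=t^n\tilde m_n,\qquad t=\|x\|^2\in(0,1],\qquad\tilde m_n=\Big|\sum_{\zeta\in E}\beta_\zeta\zeta^n\Big|^2.$$

*The effect of $g$.* In both cases $m_{n+Q}=t^Qm_n$. So $m_n\le1$ for all $n$, and
$$\lim\Phi_{D^2(1-z^Q)}\ge(1-t^Q)\sum_{n<Q}m_n\ge1-t.$$
We claim that $\lim\Phi_{g_0}\ge-K_0(1-t)$, with $K_0$ depending only on $g_0$ and $Q$. For $t\le1/2$ this follows from $m_n\le1$. For $t>1/2$, the periodic sequence $\tilde m_n$ is bounded by $2^Q$, so $|m_n-\tilde m_n|\le2^Qn(1-t)$. Replacing $m_n$ by $\tilde m_n$ in $\lim\Phi_{g_0}$ gives the nonnegative form of Lemma 2. This proves the claim.

Take $K>K_0$. Then $t=1$, and equality holds in Lemma 2. In particular $|E|=N$, so the $x_i$ are distinct and (8) applies to every $i$. The equality statement of Lemma 2 completes the proof. ∎

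Fix such a $K$.

### 5.4. Local estimates

For $A$ near $A^0$, define $X$, $s$ and $Y$ by
$$a_{ij}=\omega_i\bar\omega_j(1+X_{ij}),\qquad s_i=\log\frac{1+X_{iN}}{\sqrt{1+X_{NN}}},\qquad1+X_{ij}=e^{s_i+\bar s_j}(1+Y_{ij}).$$
This is the Schur-complement decomposition used by FitzGerald and Horn [4]. The matrix $Y$ is positive semidefinite, its last row and column vanish, and $\operatorname{rank}Y=\operatorname{rank}A-1$. Also $s_N$ is real.

Normalize $v=v^0+w$ by $w_N=0$. By (6), $L(v)=L(w)$, and $L$ is positive definite on such $w$. Put
$$\Delta=\|s\|+\|Y\|,\qquad\delta=\sum_i(1-a_{ii}).$$
Each summand of $\delta$ is nonnegative, and $X=s\mathbf 1^*+\mathbf 1s^*+Y+O(\Delta^2)$.

The binomial theorem gives
$$\Phi_h=\sum_nh_n\sum_{l=0}^n\binom nl\langle Y^{\circ l};v\,\omega^ne^{ns}\rangle,\tag{9}$$
where $Y^{\circ0}=\mathbf 1\mathbf 1^*$. Every term of (9) is nonnegative. Taylor expansion at the $\zeta_{ij}$ gives, as $(\Delta,w)\to0$,
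$$\Phi_g=L(w)+\sum_i|v_i|^2(g(a_{ii})-1)+\sum_{i\ne j}W_{ij}X_{ij}^2+o(\Delta^2).\tag{10}$$
Since $g'(1)<0$, the first sum in (10) is at least a positive constant times $\delta$. It vanishes when $\delta=0$.

**Lemma 5.** *There are a bounded neighbourhood $U$ of $(A^0,v^0)$ in these coordinates and constants $c,\Theta_0>0$ such that, for all $\Theta\ge\Theta_0$,*
$$\Phi_{\Theta h+g}\ge c\,(\Phi_h+\delta+\Delta^2+\|w\|^2)\quad\text{on }U.$$

*Proof.* We first show that $\Delta^2\le C_1(\Phi_h+\delta^2)$ near $(A^0,v^0)$, for some $C_1$. If not, there is a sequence tending to $(A^0,v^0)$ with $\Delta>0$ and $\Phi_h+\delta^2=o(\Delta^2)$. We may assume $(s,Y)/\Delta\to(s',Y')\ne0$. Consider the terms of (9).

- The terms with $l=1$ and $n=\kappa+Q$ give $\langle Y';v^0\omega^\kappa\rangle=0$ for $\kappa<k$. Since $Y'\succeq0$, its range lies in $V$. So $Y'=Y(P)$ with $P\succeq0$.
- The terms with $l=2$, together with Lemma 3(ii), show that $P$ has zero diagonal. So $Y'=0$.
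- The terms with $l=0$ give $\sum_iv_i\omega_i^\kappa e^{ns_i}=o(\Delta)$ for $n=\kappa$ and $n=\kappa+Q$. Subtracting gives $\Lambda_\kappa(s')=0$. So $s'\in V$.

Since $\delta=o(\Delta)$ and $Y'=0$, we also have $\operatorname{Re}s'=0$. By Lemma 3(i), $s'$ is constant. As $s_N'$ is real, $s'=0$. This is a contradiction.

By (10), $\Phi_g\ge c_1(\|w\|^2+\delta)-C_2\Delta^2$ near the base configuration, with $c_1,C_2>0$. Put $C_3=(C_2+1)C_1$. Then
$$\Phi_g\ge c_1(\|w\|^2+\delta)+\Delta^2-C_3(\Phi_h+\delta^2).$$
Shrink $U$ so that $C_3\delta\le c_1/2$ on it, and take $\Theta_0=C_3+1$. ∎

For all sufficiently large $\Theta$, we also have
$$\Phi_{\Theta h+g}\ge\Phi_D/\Theta\quad\text{on configurations not equivalent to one in }U.\tag{11}$$
Otherwise there are violations with $\Theta\to\infty$. By (7) we may normalize them so that $\Phi_D=1$, and then $\Phi_g$ is bounded. Hence $\Phi_h\to0$ and $\limsup\Phi_g\le0$, contradicting Lemma 4.

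### 5.5. The second-order term

Let $\mathcal L$ be the real vector space of triples $p=(w,s,P)$ such that $w_N=s_N=0$, the matrix $P$ is Hermitian, and
$$X(p):=s\mathbf 1^*+\mathbf 1s^*+Y(P)$$
has zero diagonal. The last column of $X(p)$ is $s$, so $X(p)$ determines $s$ and $P$. Define quadratic forms on $\mathcal L$ by
$$q_h(p)=\sum_nh_n\Big|\sum_i\omega_i^n(w_i+nv_i^0s_i)\Big|^2+k\sum_a|\chi_a|^2P_{aa}^2,$$
$$q_g(p)=L(w)+\sum_{i,j}W_{ij}X(p)_{ij}^2.$$
By $\mathbf 1\in V$, Lemma 3(ii) and the choice of the coefficients $h_n$, the form $q_h$ is the second-order part of the terms with $l=0$ and $l=2$ in (9).

Clearly $q_h\ge0$. If $q_h(p)=0$, comparing $n=\kappa$ with $n=\kappa+Q$ gives $s\in V$, so $X(p)$ has range in $V$. By Lemma 3(iii), $q_g(p)>0$ unless $p=0$. Compactness of the unit sphere (Finsler's lemma) now shows that
$$q=\Theta q_h+q_g$$
is positive definite for large $\Theta$. Fix $\Theta\ge\Theta_0$ for which this and (11) hold, and put $f_0=\Theta h+g$.

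### 5.6. Moving the minimum to rank $d+1$

Choose $P^\star\succeq0$ of rank $d$, which is possible because $d\le r-1$. Put $s_i^\star=-Y(P^\star)_{ii}/2$. Let $w^\star$ minimize $q(\,\cdot\,,s^\star,P^\star)$, and set $p^\star=(w^\star,s^\star,P^\star)\in\mathcal L$. Since $q$ is positive definite,
$$2\eta:=\inf\{q(p-p^\star):p=(w,s,P)\in\mathcal L,\ \operatorname{rank}P\le d-1\}>0.$$

Write $q(\cdot,\cdot)$ for the associated symmetric bilinear form. By the choice of $w^\star$, the functional $q(p^\star,p)$ does not depend on $w$. Hence $2q(p^\star,p)=\sum_{i\ne j}B_{ij}X(p)_{ij}$ for some Hermitian $B$. Choose a real polynomial $g_1$ with
$$g_1(1)=g_1'(1)=0,\qquad g_1(\zeta_{ij})=0,\qquad v_i^0\overline{v_j^0}\,\zeta_{ij}\,g_1'(\zeta_{ij})=B_{ij}.$$
Then $\Phi_{g_1}=O(\Delta)$ on $U$, and $\Phi_{g_1}=\sum_{i\ne j}B_{ij}X_{ij}+o(\Delta)$ as $(\Delta,w)\to0$. The Vandermonde determinant shows that $\Phi_D(A^0,v^0)>0$. Define
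$$f_\varepsilon=f_0-\varepsilon g_1+\varepsilon^2\,\frac{q(p^\star)-\eta}{\Phi_D(A^0,v^0)}\,D.$$
We show that $f_\varepsilon$ has the required properties for all small $\varepsilon>0$.

**$f_\varepsilon$ does not preserve $\mathcal P_N^{d+1}(\mathbb D_1)$.** Take
$$Y=\varepsilon Y(P^\star),\qquad s_i=-\tfrac12\log(1+Y_{ii}),\qquad w=\varepsilon w^\star.$$
The resulting matrix $A\succeq0$ has unit diagonal and rank $d+1$. In (9), the terms with $l\ge3$ are $O(\varepsilon^3)$. The terms with $l=1$ are also $O(\varepsilon^3)$, because $Y$ has range in $V$ and $v\omega^ne^{ns}=v^0\omega^\kappa+O(\varepsilon)$ for $n\equiv\kappa\pmod Q$. By (9) and (10),
$$\varepsilon^{-2}\Phi_{f_\varepsilon}\longrightarrow q(p^\star)-2q(p^\star)+q(p^\star)-\eta=-\eta<0.$$

**$f_\varepsilon$ preserves $\mathcal P_N^d(\mathbb D_1)$.** Suppose not. Then, along a sequence $\varepsilon\to0$, there are configurations with $\operatorname{rank}A\le d$ and $\Phi_{f_\varepsilon}<0$. By (7) and (11), we may take them in $U$. Lemma 5 gives
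$$c\,(\Phi_h+\delta+\Delta^2+\|w\|^2)\le\Phi_{f_0}\le C(\varepsilon\Delta+\varepsilon^2).$$
So $\Delta$ and $\|w\|$ are $O(\varepsilon)$, while $\Phi_h$ and $\delta$ are $O(\varepsilon^2)$. Pass to a subsequence with $(w,s,Y)/\varepsilon\to(w',s',Y')$.

As in Lemma 5, the terms with $l=1$ in (9) force $Y'=Y(P')$. Here $\operatorname{rank}P'\le d-1$, since $\operatorname{rank}Y\le d-1$. Since $\delta=O(\varepsilon^2)$ and $s_N$ is real, the triple $p'=(w',s',P')$ lies in $\mathcal L$.

Keep only the terms with $l=0$ and $l=2$ in (9), and drop the nonnegative first sum in (10). We obtain
$$\liminf\varepsilon^{-2}\Phi_{f_\varepsilon}\ge q(p')-2q(p^\star,p')+q(p^\star)-\eta=q(p'-p^\star)-\eta\ge\eta>0.$$
This contradicts $\Phi_{f_\varepsilon}<0$. ∎

## 6. Proof of Theorem C

Necessity follows from Step 1 of Section 4, applied on smaller closed intervals.

For sufficiency, we first claim that
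$$f[B']\succeq f[B]\quad\text{whenever }B'\succeq B\text{ and }B,B'\in\mathcal P_2((0,\rho)).\tag{12}$$
The convex function $f$ is continuous on $(0,\rho)$. Smooth averages of the dilates $f(e^{-t}x)$, over small $t>0$, retain the hypotheses on $(0,\rho)$ and converge to $f$ there. So in proving (12) we may assume that $f$ is smooth on $(0,\rho)$.

Then $f,f',f''\ge0$ and $\mathcal H_3(f;\cdot)\succeq0$. Under these conditions, the descent theorem of Bouthat and Guillot [3, Theorem 3.2] gives $\mathcal H_2(f';\cdot)\succeq0$. Hence $f'$ preserves $\mathcal P_2((0,\rho))$, by [3, Theorem 1.1]. Now (12) follows from
$$f[B']-f[B]=(B'-B)\circ\int_0^1f'[B+t(B'-B)]\,dt.$$

Let $A\in\mathcal P_3((-\rho,\rho))$.

**Case 1: $a_{12}a_{13}a_{23}>0$.** After a permutation, $a_{12}>0$, and so $a_{13}a_{23}>0$. Put $u_i=a_{i3}/\sqrt{a_{33}}$. Then $A\succeq uu^T$. The two matrices differ only in their leading $2\times2$ blocks, and both blocks have positive entries. By (12), $f[A]\succeq f[uu^T]\succeq0$.

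**Case 2: $a_{12}a_{13}a_{23}\le0$.** Conjugation by a diagonal sign matrix makes all off-diagonal entries of $A$ nonpositive. We use the standard decomposition of such matrices into $2\times2$ blocks. The Perron–Frobenius theorem, applied to each irreducible block, gives $x_1,x_2,x_3>0$ with
$$a_{ii}\ge\sum_{j\ne i}|a_{ij}|x_j/x_i.$$
For $i<j$, let $A^{ij}$ be the $3\times3$ matrix with block
$$\begin{pmatrix}|a_{ij}|x_j/x_i&a_{ij}\\a_{ij}&|a_{ij}|x_i/x_j\end{pmatrix}$$
in positions $i,j$ and zeros elsewhere. It lies in $\mathcal P_3^1((-\rho,\rho))$.

Put $\tilde f=f-f(0)$. The matrix $\tilde f[A^{ij}]$ has a zero row and column, and its form agrees with that of $f[A^{ij}]$ on vectors with coordinate sum zero. Hence $\tilde f[A^{ij}]\succeq0$.

On $[0,\rho)$ the function $\tilde f$ is nondecreasing and convex and vanishes at $0$, so it is superadditive. Thus $\tilde f[A]-\sum_{i<j}\tilde f[A^{ij}]$ is diagonal with nonnegative entries. Since $f(0)\ge0$, we conclude that $f[A]\succeq0$. ∎

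## References

[1] A. Belton, D. Guillot, A. Khare and M. Putinar, *Matrix positivity preservers in fixed dimension. I*, Adv. Math. 298 (2016), 325–368.

[2] A. Belton, D. Guillot, A. Khare and M. Putinar, *Matrix positivity preservers in fixed dimension. II: positive definiteness and strict monotonicity of Schur function ratios*, arXiv:2310.18020.

[3] L. Bouthat and D. Guillot, *A finite-order characterization of entrywise positivity preservers*, arXiv:2608.15904 (2026).

[4] C. H. FitzGerald and R. A. Horn, *On fractional Hadamard powers of positive definite matrices*, J. Math. Anal. Appl. 61 (1977), 633–642.

[5] D. Guillot, A. Khare and B. Rajaratnam, *Preserving positivity for rank-constrained matrices*, Trans. Amer. Math. Soc. 369 (2017), 6105–6145.

[6] F. Hiai, *Monotonicity for entrywise functions of matrices*, Linear Algebra Appl. 431 (2009), 1125–1146; numbering as in arXiv:0709.1235.

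[7] R. A. Horn, *The theory of infinitely divisible matrices and kernels*, Trans. Amer. Math. Soc. 136 (1969), 269–286.

[8] A. Khare and T. Tao, *On the sign patterns of entrywise positivity preservers in fixed dimension*, Amer. J. Math. 143 (2021), 1863–1929.
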